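\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Minimal crossed products are singly generated]{Crossed products by minimal actions are singly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generator problem for the $C^*$-algebras of dynamical systems.
Thiel and Winter proved that separable unital $\mathcal{Z}$-stable $C^*$-algebras have a single generator.
Among minimal homeomorphisms, their theorem covers exactly those of mean dimension zero.
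We prove that the full crossed product of every minimal action of a countable group on an infinite compact metrizable space is singly generated.
Neither freeness, amenability nor a bound on the mean dimension is needed.
We also describe a free action whose crossed product is not finitely generated, and a simple AH algebra which is not finitely generated.
The proof of the main theorem adapts the disjoint bands and the tax system from the embedding theorem of Gutman and Tsukamoto.
\end{abstract}

\section{Introduction}\label{section: introduction}

\subsection{Generators of crossed products}

A $C^*$-algebra is \textbf{singly generated} if one of its elements lies in no proper $C^*$-subalgebra.
Taking real and imaginary parts, this means that it is generated by two self-adjoint elements.
Our basic examples come from dynamics.
If a countable group $G$ acts by homeomorphisms on a compact metrizable space $X$, then the \textbf{full crossed product} $C(X)\rtimes G$ is the universal $C^*$-algebra generated by $C(X)$ and a unitary representation of $G$ which implements the action.
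The action is \textbf{minimal} if all orbits are dense.

\begin{problem}[Generator Problem for crossed products]\label{problem: generator}
Suppose $X$ is infinite and the action is minimal. Is $C(X)\rtimes G$ singly generated?
\end{problem}

For instance, take an irrational rotation of $\mathbb{R}/\mathbb{Z}$, with implementing unitary $u$, and set $h(x)=2+\cos 2\pi x$.
The polar decomposition of $uh$ returns $u$ and $h$, and the translates of $h$ separate points.
So $uh$ is a generator.
Finite spaces have to be excluded: the action of $\mathbb{Z}^2$ on a point gives $C(\mathbb{T}^2)$, which has no single generator because the torus does not embed into the plane.

Problem \ref{problem: generator} is the dynamical case of the question whether simple separable unital $C^*$-algebras are singly generated; see \cite{Nagisa, TW} for its history.
Olsen and Zame \cite{OZ} showed that a separable unital $C^*$-algebra becomes singly generated after tensoring with a UHF algebra.
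The most general result of this kind uses the Jiang--Su algebra $\mathcal{Z}$ \cite{TW}:

\begin{theorem}[Thiel--Winter, 2014]
A separable unital $C^*$-algebra $A$ with $A\cong A\otimes\mathcal{Z}$ is singly generated.
\end{theorem}

This answers Problem \ref{problem: generator} for minimal homeomorphisms of mean dimension zero, by Elliott and Niu \cite{EN}.
It also answers it for free minimal actions of amenable groups on finite dimensional spaces, by the recent work of Glasner and Liu \cite{GL}.
But Giol and Kerr \cite{GK} found minimal homeomorphisms whose crossed products are not $\mathcal{Z}$-stable, and according to \cite{OAI} this happens for every minimal homeomorphism of positive mean dimension.
Beyond $\mathcal{Z}$-stability, the closest result known to us is due to Li, Niu and Ruzicka \cite{LNR}: simple unital AH algebras with diagonal maps are singly generated.

Mean dimension enters the problem in a direct way.
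A system $(X,T)$ embeds into the shift on $([0,1]^N)^{\mathbb{Z}}$ exactly when $C(X)$ is generated, as a unital algebra, by the translates of $N$ real functions.
This is impossible if $N<\mdim(X,T)$ \cite{LW}.
In the other direction we have \cite[Main Theorem]{GT}:

\begin{theorem}[Gutman--Tsukamoto]
Every minimal system $(X,T)$ with $\mdim(X,T)<N/2$ embeds into the shift on $([0,1]^N)^{\mathbb{Z}}$.
\end{theorem}

Hence $C(X)\rtimes\mathbb{Z}$ has $\lfloor 2\,\mdim(X,T)\rfloor+3$ self-adjoint generators if the mean dimension is finite.
It might seem that the number of generators has to grow with the mean dimension.
We show that two always suffice, for every acting group.

\begin{theorem}[Main Theorem]\label{thm: main}
Let a countable group $G$ act minimally on an infinite compact metrizable space $X$.
Then $C(X)\rtimes G$ is singly generated, and hence so is the reduced crossed product.
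\end{theorem}

As far as we know, this is new already for $G=\mathbb{Z}$.
The next theorem shows that minimality of the action can be replaced neither by its freeness nor by simplicity of an arbitrary algebra.

\begin{theorem}\label{thm: examples}
(1) The group $\bigoplus_{\mathbb{N}}\mathbb{Z}/2$ has a free action on a compact metrizable space whose crossed product is not finitely generated.

\noindent
(2) There is a simple separable unital AH algebra which is not finitely generated.
\end{theorem}

Part (2) answers the general question about simple $C^*$-algebras in the negative.
The inductive system and the Euler class obstruction used for it are variants of Villadsen's \cite{Villadsen}, and Robert and R{\o}rdam \cite{RR} used that obstruction to produce simple algebras with approximate characters.
An example so close to these may have been noticed elsewhere, and we claim no priority for it.

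\subsection{Generation via spectral bands}

Two ideas drive the proof in \cite{GT}.
The first is to transmit a tiling of the orbits in one frequency band and the remaining data in a disjoint band.
The second is a \emph{tax system}, in which the well-behaved part of the tiling pays for the points near tile boundaries.

We use both ideas, with the spectrum of the first generator $a$ in the role of the frequency axis.
The second generator is a superposition of signals.
Each signal leads from one band of $a$ to another, so it has an address in the plane, and signals with disjoint addresses can be filtered out exactly.
The tiling travels along the diagonal of this plane and the data travel off the diagonal.
There are as many off-diagonal addresses as we like, and this is why mean dimension is no obstruction.

The argument uses very little about crossed products, and it proves the following.

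\begin{theorem}\label{thm: general}
Let $A$ be a separable unital $C^*$-algebra and $D=C(X)$ a commutative $C^*$-subalgebra containing $1_A$.
Let $G$ be a group of unitaries in $A$ which normalize $D$.
Suppose that $D\cup G$ generates $A$, that $X$ is infinite, and that the induced action of $G$ on $X$ is minimal.
Then $A$ is singly generated.
\end{theorem}

Theorem \ref{thm: general} is proved in Section \ref{subsection: proof of general}.

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: general}]
Apply it to $C(X)$ and the canonical unitaries. The image of a generator generates any quotient.
\end{proof}

The same reasoning applies to twisted crossed products.
It also applies to actions with an infinite minimal factor $Y$: take $D=C(Y)$ and add the unitaries of $C(X)$ to $G$.
For simple algebras the minimality assumption is automatic:

\begin{corollary}\label{cor: simple}
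Let $A$ be a simple separable unital $C^*$-algebra.
Suppose $A$ is generated by the unitaries normalizing some infinite dimensional commutative $C^*$-subalgebra $D\ni 1_A$.
Then $A$ is singly generated.
\end{corollary}

\begin{proof}
Write $D=C(X)$ and let $O\subset X$ be nonempty, open and invariant.
The closed span of $C_0(O)A$ is a nonzero two-sided ideal, so it contains $1$.
Then an approximate unit of $C_0(O)$ converges to $1$ in norm, and $O=X$.
So Theorem \ref{thm: general} applies.
\end{proof}

This is a $C^*$-analogue of Popa's theorem \cite{Popa} that separable $\mathrm{II}_1$ factors with a Cartan subalgebra are singly generated.
It includes the infinite dimensional algebras of \cite{LNR}, through the diagonal matrices and the permutation matrices.

\subsection{Open problems}

\begin{itemize}
\item \emph{Are the generators dense in Theorem \ref{thm: main}?}
Our generator is very special, and we do not know how to place one near a given element.
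\item \emph{Is there a free action of $\mathbb{Z}$ whose crossed product is not finitely generated?}
Such a system can have no infinite minimal factor, and it cannot embed into any shift $([0,1]^N)^{\mathbb{Z}}$.
\end{itemize}

\section{Basic materials}

We fix notation and recall one fact from topology.

\subsection{Review of normalizers and supports}

Until the end of Section \ref{section: proof of technical}, the objects $A$, $D=C(X)$ and $G$ are as in Theorem \ref{thm: general}.
The action is defined by $gfg^*=f\circ g^{-1}$.
The space $X$ has no isolated point, since the orbit of such a point would be open and dense, hence by minimality equal to $X$, and then $X$ would be finite.
Therefore every orbit meets every nonempty open set in infinitely many points.

A \textbf{monomial} is an element $fg$ with $f\in D$ and $g\in G$.
Products and adjoints of monomials are monomials, and the monomials span a dense subspace of $A$.

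For closed sets $R,S\subset X$, let $A[R,S]$ be the set of $y\in A$ such that
\[
fy=y \ \text{ whenever } f\in D,\ f|_R=1, \qquad
yf=y \ \text{ whenever } f\in D,\ f|_S=1.
\]
We think of such a $y$ as leading from $S$ to $R$, and we abbreviate $A[K]=A[K,K]$.
The set $A[R,S]$ is a closed $D$-bimodule which grows with $R$ and $S$.
We use the following immediate facts without comment.
\begin{itemize}
\item $f\in A[\supp f]$ for every $f\in D$.
\item $A[R,S]^*=A[S,R]$, and $gA[R,S]h^*=A[gR,hS]$ for $g,h\in G$.
\item $A[R,X]$ is a right ideal and $A[X,S]$ is a left ideal. Their intersection is $A[R,S]$.
\item Let $y\in A[R,S]$ and $f\in D$. If $f$ has the constant value $c$ on $R$, then $fy=cy$. If it has this value on $S$, then $yf=cy$. (Apply the definition to $1+f-c$.)
\end{itemize}

\subsection{Review of characteristic classes}

The next lemma is needed only for Theorem \ref{thm: examples}.
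Let $M=\prod_n\mathbb{RP}^{N_n}$ be a finite product.
Let $\xi_n$ be the tautological line bundle of the $n$-th factor, and $t_n$ its first Stiefel--Whitney class.
Then $H^*(M;\mathbb{F}_2)$ is the polynomial ring in the $t_n$ modulo the relations $t_n^{N_n+1}=0$.

\begin{lemma}\label{lemma: zero of section}
Let $\eta_1,\dots,\eta_q$ be real line bundles over $M$ with $\prod_i w_1(\eta_i)\neq 0$.
Then every continuous section of $\eta_1\oplus\dots\oplus\eta_q$ has a zero.
\end{lemma}

\begin{proof}
By the Whitney product formula, $\prod_i w_1(\eta_i)$ is the top Stiefel--Whitney class of the sum.
That class vanishes for a bundle with a nowhere zero section \cite[\S 4]{MS}.
\end{proof}

\section{Technical main theorem and the proof of Theorem \ref{thm: general}}

We now state Theorem \ref{thm: technical}, which is the inductive step in the construction of a generator, and derive Theorem \ref{thm: general} from it.
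Its proof takes up Sections \ref{section: filters}--\ref{section: proof of technical}.

\subsection{Technical main theorem}

A \textbf{window} is a pair $(K,L)$ of nonempty compact subsets of $X$ with $K\subset\Int L$.

\begin{theorem}\label{thm: technical}
Let $(K,L)$ be a window and $\mathcal{M}\subset A[K]$ a finite set of monomials.
Then there are a window $(K',L')$, self-adjoint elements $a,b\in A[L]$, unitaries $s,t\in G$ with $sL'\cup tL'\subset L$, and a finite set of monomials $\mathcal{V}\subset A[X,K']$ with the following properties.

\noindent
(1) The element $\sum_{v\in\mathcal{V}}vv^*$ is a function in $D$ which equals $1$ on $K$.

\noindent
(2) For every $z\in A[L']$, the $C^*$-algebra generated by the two elements
\[ a \qquad\text{and}\qquad b+szt^*+tz^*s^* \]
contains $z$, $\mathcal{V}$ and $\mathcal{M}$.
\end{theorem}

Thus one generator over the old window carries three things: the prescribed set $\mathcal{M}$, a way to reach the old window from the new one, and an arbitrary element $z$ over the new window.
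We will take $z$ to be the generator of the next step.

\subsection{Proof of Theorem \ref{thm: general}}\label{subsection: proof of general}

Since $A$ is separable, there are monomials $\mu_0,\mu_1,\dots$ with dense linear span.
We construct windows $(K_j,L_j)$ and finite sets of monomials $\mathcal{W}_j\subset A[X,K_j]$ such that
\begin{equation}\label{eq: partition}
\sum_{w\in\mathcal{W}_j}ww^*=1.
\end{equation}
Here and below, finite sets of monomials are counted with multiplicity.
Start with $K_0=L_0=X$ and $\mathcal{W}_0=\{1\}$.
Given the $j$-th stage, apply Theorem \ref{thm: technical} to $(K_j,L_j)$ and
\[ \mathcal{M}_j=\{w^*\mu_jw' \mid w,w'\in\mathcal{W}_j\}\subset A[K_j]. \]
We obtain $(K_{j+1},L_{j+1})$, $a_j$, $b_j$, $s_j$, $t_j$ and $\mathcal{V}_j$.
Set $\mathcal{W}_{j+1}=\{wv \mid w\in\mathcal{W}_j,\ v\in\mathcal{V}_j\}$.
Property (1) gives $w\sum_v vv^*=w$ for $w\in\mathcal{W}_j$, so (\ref{eq: partition}) holds for $j+1$.

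Property (2) is unchanged if $a_j$ and $b_j$ are multiplied by the same positive number, because $z$ can be rescaled.
So we may assume $\norm{a_j},\norm{b_j}\leq 1/3$.
Define
\[
\Psi_j(z)=a_j+\sqrt{-1}\left(b_j+\frac{s_jzt_j^*+t_jz^*s_j^*}{6}\right).
\]
This maps the closed unit ball of $A[L_{j+1}]$ into that of $A[L_j]$, with Lipschitz constant at most $1/3$.
Therefore the limits
\[ z_j=\lim_{n\to\infty}\Psi_j\circ\Psi_{j+1}\circ\dots\circ\Psi_n(0)\in A[L_j] \]
exist and satisfy $z_j=\Psi_j(z_{j+1})$.

By property (2), $C^*(z_j)$ contains $z_{j+1}$, $\mathcal{V}_j$ and $\mathcal{M}_j$.
Hence $C^*(z_0)$ contains all $\mathcal{V}_j$ and all $\mathcal{M}_j$.
It then contains $\mathcal{W}_j$ for $j\geq1$, and also $1$ by (\ref{eq: partition}).
Using (\ref{eq: partition}) again,
\[ \mu_j=\sum_{w,w'\in\mathcal{W}_j}w\,(w^*\mu_jw')\,w'^*\in C^*(z_0). \]
So $C^*(z_0)=A$. \qed

\subsection{Ideas of the proof}

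This subsection is only motivation.
Consider first a toy model with exact tiles.
Let $p$ be a projection, and let $v_1,\dots,v_m$ be partial isometries with $v_i^*v_i\leq p$ and $\sum_iv_iv_i^*=1-p$.
Set
\[ a=\sum_i i\,v_iv_i^*,\qquad b=\sum_i(v_i+v_i^*). \]
The spectral projection of $a$ at $i$ is $v_iv_i^*$, and multiplying $b$ by it gives $v_i$.
So two self-adjoint elements carry all the $v_i$, however large $m$ is.
This use of a diagonal element is classical; compare \cite{OZ, TW}.
In our situation $p$ corresponds to a small marker set and $v_i$ to the $i$-th tile.
Three difficulties arise.

\begin{itemize}
\item \textbf{Difficulty 1.} The space $X$ may be connected.
Then the tiles have boundaries, near which a continuous function cannot record the index $i$.
The boundaries cannot be ignored, because we approximate in norm.
In Section \ref{section: tiling} we arrange that each marker is responsible for at most one boundary point.
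Such a point can be recognized from the marker's side.

\item \textbf{Difficulty 2.} Each monomial in $\mathcal{M}$ needs its own copy of these signals.
We provide many disjoint translates of the marker set, called \emph{floors}, on which $a$ takes values in disjoint bands.
The function which records the index $i$ is then moved into the second generator.

\item \textbf{Difficulty 3.} The floors are themselves part of the region to be covered.
If two floors send signals into each other's bands, the signals have the same address.
We split the floors into three groups, and each group serves only the next one in cyclic order.
\end{itemize}

\section{Filters}\label{section: filters}

Here we explain how to separate superposed signals.
Let $a\in D$ be real-valued, and let $S,T\subset\mathbb{R}$ be closed.
We say that $y\in A$ has \textbf{address} $S\times T$ if $y\in A[a^{-1}(S),a^{-1}(T)]$.
Then $y^*$ has address $T\times S$.

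\begin{lemma}\label{lemma: filter}
Let $\beta\in D$, and let $y_1,\dots,y_n$ have addresses $S_j\times T_j$.
Suppose these rectangles are pairwise disjoint, and $S_j\cap T_j=\emptyset$ for all $j$.
If a $C^*$-subalgebra $C\subset A$ contains $a$ and $x=\beta+\sum_jy_j$, then it contains $\beta$ and every $y_j$.
\end{lemma}

\begin{proof}
For continuous $\theta:\mathbb{R}\to\mathbb{R}$, multiplication by $\theta(a)$ on either side preserves $C$, by polynomial approximation.
Fix $j$. By Urysohn's lemma there are continuous functions $\theta,\theta'$ with $\theta\theta'=0$ such that
\begin{itemize}
\item $\theta=1$ on $S_j$, and $\theta=0$ on each $S_l$ disjoint from $S_j$;
\item $\theta'=1$ on $T_j$, and $\theta'=0$ on each $T_l$ disjoint from $T_j$.
\end{itemize}
For $l\neq j$ we have $S_l\cap S_j=\emptyset$ or $T_l\cap T_j=\emptyset$, so $\theta(a)y_l\theta'(a)=0$.
Also $\theta(a)\beta\theta'(a)=0$ because $D$ is commutative.
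Thus $y_j=\theta(a)x\theta'(a)\in C$, and then $\beta=x-\sum_jy_j\in C$.
\end{proof}

A second kind of filter will separate the terms of a single signal.

\begin{lemma}\label{lemma: eigenvector filter}
Let $C\subset A$ be a $C^*$-subalgebra and $c\in C$.
Suppose $y_1+\dots+y_m\in C$ and $cy_i=i\,y_i$ for each $i$.
Then every $y_i$ lies in $C$.
\end{lemma}

\begin{proof}
Multiply the sum on the left by $P(c)$, where $P$ is a polynomial which is $1$ at $i$ and vanishes at the other points of $\{0,1,\dots,m\}$.
\end{proof}

\section{Tiling and the tax system}\label{section: tiling}

In this section we tile $X$ by translates of a marker set and take care of the tile boundaries.
We assign each point to the first marker in a fixed list whose height exceeds a threshold.
The thresholds differ from one position in the list to another.
This staggering goes back to Kolmogorov and Ostrand; for its use in dynamics see \cite{Levin, Naryshkin, Meyerovitch}.

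\begin{lemma}\label{lemma: tiling}
Let $\varphi:X\to[0,1]$ be continuous and equal to $1$ on a nonempty open set.
Then there are $g_1,\dots,g_m\in G$, closed sets $T_1,\dots,T_m\subset X$ and closed intervals $J_1,\dots,J_m\subset(1/2,1)$ with the following properties.

\noindent
(1) The sets $T_i$ are pairwise disjoint, and $g_i^{-1}T_i\subset\{\varphi\geq1/2\}$.

\noindent
(2) The intervals $J_i$ are pairwise disjoint.

\noindent
(3) The interiors of the sets $T_i$ and $W_i=g_i\{\varphi\in J_i\}$ together cover $X$.
\end{lemma}

Following \cite{GT}, we call the points of the $W_i$ \textbf{wild}.
Condition (2) is the tax system: a marker $x$ pays for the wild point $g_ix$ when $\varphi(x)\in J_i$, and this happens for at most one $i$.
Many markers may pay for the same wild point, which will do no harm.

\begin{proof}
By minimality and compactness there are $g_1,\dots,g_m$ with $X=\bigcup_ig_i\{\varphi=1\}$.
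Put $\varphi_i=\varphi\circ g_i^{-1}$.
Choose $\tau_1,\dots,\tau_m$ and $\eta>0$ so that the intervals $J_i=[\tau_i-2\eta,\tau_i+2\eta]$ are pairwise disjoint and lie in $(1/2,1)$.
Define
\[ T_i=\{\varphi_i\geq\tau_i+\eta\}\cap\bigcap_{l<i}\{\varphi_l\leq\tau_l-\eta\}. \]
Conditions (1) and (2) are clear.

Suppose $x$ lies in the interior of no $W_i$.
Then $|\varphi_i(x)-\tau_i|\geq2\eta$ for all $i$.
Some $\varphi_i(x)$ equals $1$, so there is a least $i$ with $\varphi_i(x)>\tau_i$.
For this $i$ we have $\varphi_i(x)\geq\tau_i+2\eta$, and $\varphi_l(x)\leq\tau_l-2\eta$ for all $l<i$.
Hence $x\in\Int T_i$.
\end{proof}

\section{Proof of Theorem \ref{thm: technical}}\label{section: proof of technical}

We now put the filters and the tiling together.
Throughout this section $(K,L)$ is a window and
\[ \mathcal{M}=\{\mu_1,\dots,\mu_p\}\subset A[K],\qquad \mu_j=f_j\gamma_j\quad(f_j\in D,\ \gamma_j\in G). \]

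\subsection{Setting of the proof}

\textbf{Floors.}
For $\sigma\in\mathbb{Z}/3$, let $\Lambda_\sigma$ be a set of labels consisting of one \textbf{hub} $o_\sigma$ and of the \textbf{workers}
\[ (\sigma,j,\mathrm{tile}),\quad(\sigma,j,\mathrm{tax})\qquad(0\leq j\leq2p). \]
Let $\Lambda$ be the disjoint union of $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$.
Its size depends only on $p$.

Take $x_0\in\Int L$.
The orbit of $x_0$ meets $\Int L$ in an infinite set.
So there are $h_r\in G$ $(r\in\Lambda)$, with $h_{o_0}=1$, and an open neighborhood $V$ of $x_0$, such that the sets $h_r\overline{V}$ are pairwise disjoint subsets of $L$.
Choose a continuous $\varphi:X\to[0,1]$ with $\supp\varphi\subset V$ and $\varphi=1$ near $x_0$.
Set
\[
K'=\{\varphi\geq1/2\},\qquad L'=\{\varphi\geq1/4\},\qquad E=\{\varphi\geq1/8\},
\]
and put $s=h_{o_1}$ and $t=h_{o_2}$.
Then $(K',L')$ is a window, and $sL'\cup tL'\subset L$.
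Choose a real function $\lambda\in D$ with $\lambda=1$ on $L'$ and $\supp\lambda\subset E$.

\textbf{Tiles.}
Apply Lemma \ref{lemma: tiling} to $\varphi$.
By its condition (3), there are nonnegative $p_i,q_i\in D$ with
\[ \supp p_i\subset T_i,\qquad\supp q_i\subset W_i,\qquad\sum_i(p_i^2+q_i^2)=1. \]
Choose a real $\kappa\in D$ with $\kappa=1$ on $K$ and $\supp\kappa\subset\Int L$.
Define monomials
\begin{equation}\label{eq: v and w}
\begin{split}
v_i&=\kappa p_ig_i\in A[T_i\cap\supp\kappa,\ K'],\\
w_i&=\kappa q_ig_i\in A[\supp\kappa,\ \{\varphi\in J_i\}],
\end{split}
\end{equation}
and let $\mathcal{V}$ be the family of all $v_i$ and $w_i$.
Then $\mathcal{V}\subset A[X,K']$ and
\begin{equation}\label{eq: kappa}
\sum_i(v_iv_i^*+w_iw_i^*)=\kappa^2.
\end{equation}
This proves property (1).

The sets $T_i\cap\supp\kappa$ and $X\setminus\Int L$ are closed and pairwise disjoint.
So there is a real $\beta\in D$ which equals $i$ on $T_i\cap\supp\kappa$ and vanishes outside $\Int L$.
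We call it the \textbf{tiling code}.
It satisfies $\beta\in A[L]$ and
\begin{equation}\label{eq: code}
\beta v_i=i\,v_i.
\end{equation}

\textbf{Messages.}
We will transmit the $2p+1$ elements
\[
\nu_0=1,\qquad \nu_j=\gamma_j\beta\gamma_j^*,\qquad \nu_{p+j}=\mu_j\qquad(1\leq j\leq p).
\]
Note that $\nu_0,\dots,\nu_p$ belong to $D$.
The message $\nu_j$ will serve as the key for reading $\nu_{p+j}$.

\subsection{Construction of the generators}

Choose pairwise disjoint \textbf{bands} $B_r=[c_r,c_r+1]$ for $r\in\Lambda$.
Define a real function $a\in A[L]$ by
\[ a(h_rx)=c_r\min\{8\varphi(x),1\}+\varphi(x)\qquad(x\in V,\ r\in\Lambda), \]
and by $a=0$ outside $\bigcup_rh_rV$.
It is continuous because $\supp\varphi\subset V$.
For $x\in E$ we have
\begin{equation}\label{eq: a on floors}
a(h_rx)=c_r+\varphi(x)\in B_r.
\end{equation}

Choose continuous functions $\vartheta_\sigma:\mathbb{R}\to[0,1]$ $(\sigma\in\mathbb{Z}/3)$ with sum $1$, such that $\vartheta_\sigma=1$ on a neighborhood of $\bigcup_{r\in\Lambda_\sigma}B_r$.
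Their supports $\Omega_\sigma$ satisfy
\begin{equation}\label{eq: Omega}
\Omega_\sigma\cap B_r=\emptyset\qquad(r\notin\Lambda_\sigma).
\end{equation}

There are three kinds of signals.
Their addresses with respect to $a$ follow from (\ref{eq: v and w}) and (\ref{eq: a on floors}).

\begin{itemize}
\item \emph{Links.}
For a worker $r\in\Lambda_\sigma$ put $r^+=o_\sigma$, and put $o_1^+=o_2^+=o_0$.
For every $r\neq o_0$, the element
\[ \ell_r=h_r\lambda h_{r^+}^* \]
has address $B_r\times B_{r^+}$.

\item \emph{Message signals.}
For a worker $r\in\Lambda_\sigma$, set
\[
y_r=
\begin{cases}
\vartheta_{\sigma-1}(a)\,\nu_j\left(\sum_iv_i\right)h_r^*&\text{if }r=(\sigma,j,\mathrm{tile}),\\[2pt]
\vartheta_{\sigma-1}(a)\,\nu_j\left(\sum_iw_i\right)h_r^*&\text{if }r=(\sigma,j,\mathrm{tax}).
\end{cases}
\]
It has address $\Omega_{\sigma-1}\times B_r$.

\item \emph{The next generator.}
For $z\in A[L']$, the element $szt^*$ has address $B_{o_1}\times B_{o_2}$.
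\end{itemize}

All these signals belong to $A[L]$.
For $y_r$, note that it leads from $h_rK'$ into $\supp\kappa$ if $j\leq p$, and into $K$ if $j>p$.
We define
\[
b=\beta+\sum_{r\neq o_0}(\ell_r+\ell_r^*)+\sum_{r\text{ worker}}(y_r+y_r^*).
\]
This is a self-adjoint element of $A[L]$, and it does not depend on $z$.

\begin{lemma}\label{lemma: addresses}
The addresses of the elements $\ell_r$, $y_r$, $szt^*$ and of their adjoints are pairwise disjoint.
None of them meets the diagonal of $\mathbb{R}^2$.
\end{lemma}

\begin{proof}
The rectangles are of three types:
\begin{enumerate}
\item[(i)] $B_{r_1}\times B_{r_2}$, where $r_1,r_2$ are two different hubs, or are a worker and its own hub in either order. Each such ordered pair occurs exactly once.
\item[(ii)] $\Omega_{\sigma-1}\times B_r$, where $r\in\Lambda_\sigma$ is a worker.
\item[(iii)] The transposes of the rectangles in (ii).
\end{enumerate}
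They miss the diagonal, because the bands are disjoint and (\ref{eq: Omega}) holds.
Two rectangles of the same type are disjoint because the bands are.

Suppose $B_{r_1}\times B_{r_2}$ of type (i) meets $\Omega_{\sigma-1}\times B_r$ of type (ii).
Then $r_2=r$ is a worker in $\Lambda_\sigma$, so $r_1=o_\sigma$.
But $B_{o_\sigma}$ misses $\Omega_{\sigma-1}$ by (\ref{eq: Omega}).
So types (i) and (ii) do not meet, and by transposition neither do types (i) and (iii).

Finally, suppose $\Omega_{\sigma-1}\times B_r$ meets $B_{r'}\times\Omega_{\sigma'-1}$, where $r\in\Lambda_\sigma$ and $r'\in\Lambda_{\sigma'}$.
By (\ref{eq: Omega}) we get $\sigma'=\sigma-1$ and $\sigma=\sigma'-1$.
This is impossible in $\mathbb{Z}/3$.
\end{proof}

\subsection{Decoding}

Let $z\in A[L']$, and let $C$ be the $C^*$-algebra generated by $a$ and $b+szt^*+tz^*s^*$.
By Lemmas \ref{lemma: filter} and \ref{lemma: addresses}, $C$ contains $\beta$, $szt^*$, every $\ell_r$ and every $y_r$.
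It remains to recover $z$, $\mathcal{V}$ and $\mathcal{M}$.

\textbf{Step 1: Removing the floors.}
For $r\neq o_0$ define $k_r\in C$ as follows.
If $r^+=o_0$, put $k_r=\ell_r=h_r\lambda$.
Otherwise put $k_r=\ell_r\ell_{r^+}=h_r\lambda^2$.
Since $\lambda=1$ on $L'$,
\[ k_{o_1}^*(szt^*)k_{o_2}=\lambda z\lambda=z. \]
So $z\in C$.

We also have $v_i\lambda=v_i$ and $w_i\lambda=w_i$.
Hence multiplying $y_r$ on the right by $k_r$ removes the factor $h_r^*$.
Fix $j$ and sum over the three values of $\sigma$.
Since $\sum_\sigma\vartheta_\sigma=1$, we get
\begin{equation}\label{eq: sums}
\sum_i\nu_jv_i\in C,\qquad\sum_i\nu_jw_i\in C\qquad(0\leq j\leq2p).
\end{equation}

\textbf{Step 2: The wild points.}
Recall that $h_{o_0}=1$.
By (\ref{eq: a on floors}), on the set $\{\varphi\in J_i\}$ the function $a$ takes values in $c_{o_0}+J_i$.
These intervals are pairwise disjoint.
Take a continuous function $\theta_i$ which is $1$ on the $i$-th interval and $0$ on the others.
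By (\ref{eq: v and w}) and (\ref{eq: sums}),
\begin{equation}\label{eq: wild}
\nu_jw_i=\Big(\sum_l\nu_jw_l\Big)\theta_i(a)\in C\qquad(0\leq j\leq2p).
\end{equation}

\textbf{Step 3: The keys.}
Let $0\leq j\leq p$.
Then $\nu_j$ commutes with $\beta$, so (\ref{eq: code}) gives $\beta\nu_jv_i=i\,\nu_jv_i$.
By (\ref{eq: sums}) and Lemma \ref{lemma: eigenvector filter}, every $\nu_jv_i$ lies in $C$.
The case $j=0$, together with (\ref{eq: wild}), shows $\mathcal{V}\subset C$.
Now (\ref{eq: kappa}) gives
\[ \nu_j\kappa^2=\sum_i\big((\nu_jv_i)v_i^*+(\nu_jw_i)w_i^*\big)\in C. \]

\textbf{Step 4: The monomials.}
Let $1\leq j\leq p$.
Since $\mu_j\in A[K]$ and $\kappa=1$ on $K$, we have $\kappa^2\mu_j=\mu_j=\mu_j\kappa^2$.
Therefore
\[
(\nu_j\kappa^2)\,\mu_jv_i=\gamma_j\beta\gamma_j^*f_j\gamma_jv_i=f_j\gamma_j\beta v_i=i\,\mu_jv_i.
\]
By Step 3 the element $\nu_j\kappa^2$ lies in $C$, and by (\ref{eq: sums}) for the message $\nu_{p+j}=\mu_j$ so does $\sum_i\mu_jv_i$.
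Lemma \ref{lemma: eigenvector filter} shows that every $\mu_jv_i$ lies in $C$.
Every $\mu_jw_i$ lies in $C$ by (\ref{eq: wild}).
Hence
\[ \mu_j=\mu_j\kappa^2=\sum_i\big((\mu_jv_i)v_i^*+(\mu_jw_i)w_i^*\big)\in C. \]
This proves property (2) and finishes the proof of Theorem \ref{thm: technical}. \qed

\section{Proof of Theorem \ref{thm: examples}}

In this section $A$ and $G$ no longer denote the objects of Theorem \ref{thm: general}.
In both examples a characteristic class forces any $k$ elements to have a common invariant subspace, which certain fixed elements are far from preserving.

\subsection{An obstruction to finite generation}

\begin{lemma}\label{lemma: obstruction}
Let $A$ be the closure of an increasing union of $C^*$-subalgebras $A_m$.
Suppose that for each $k\geq1$ there are a finite set $F\subset A_k$ and $\delta>0$ with the following property.
For all $m\geq k$ and all self-adjoint $a_1,\dots,a_k\in A_m$, there are a representation $\pi$ of $A_m$ and a projection $P$ on its Hilbert space such that
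\[
(1-P)\pi(a_i)P=0\quad(1\leq i\leq k),\qquad\max_{f\in F}\norm{(1-P)\pi(f)P}\geq\delta.
\]
Then $A$ is not finitely generated.
\end{lemma}

\begin{proof}
If $A$ is finitely generated, then for some $k$ it is generated by $k$ self-adjoint elements.
Each $f\in F$ is at distance less than $\delta$ from a noncommutative polynomial $Q_f$ in these generators.
Approximating the generators, we find $m\geq k$ and self-adjoint $a_1,\dots,a_k\in A_m$ with
\[ \norm{f-Q_f(a_1,\dots,a_k)}<\delta\qquad(f\in F). \]
Take $\pi$ and $P$ for these $a_i$.
The range of $P$ is invariant under each $\pi(Q_f(a_1,\dots,a_k))$.
So $\norm{(1-P)\pi(f)P}<\delta$ for all $f\in F$, which is a contradiction.
\end{proof}

\subsection{A free action}

Set $N_n=n4^n$ and $X=\prod_{n\geq1}S^{N_n}$.
Let the $n$-th generator $\tau_n$ of $G=\bigoplus_{n\geq1}\mathbb{Z}/2$ act as the antipodal map on the $n$-th factor.
This action is free.
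Put $X_m=\prod_{n\leq m}S^{N_n}$ and $G_m=\langle\tau_1,\dots,\tau_m\rangle$.
The algebras $A_m=C(X_m)\rtimes G_m$ increase and have dense union in $A=C(X)\rtimes G$.

For $x\in X_m$, let $\pi_x$ be the representation of $A_m$ on $\ell^2(G_m)$ in which $G_m$ acts by translations and $\pi_x(f)\delta_g=f(gx)\delta_g$ for $f\in C(X_m)$.
Writing $R_h$ for translation by $h\in G_m$, we have
\begin{equation}\label{eq: covariance}
\pi_{hx}(\cdot)=R_h\pi_x(\cdot)R_h^*.
\end{equation}

Fix $k$, and let $F$ be the set of coordinate functions of the $k$-th sphere.
Let $m\geq k$ and let $a_1,\dots,a_k\in A_m$ be self-adjoint.
Put $H=\langle\tau_k,\dots,\tau_m\rangle$.
Let $P$ be the projection onto the $H$-invariant vectors of $\ell^2(G_m)$.
Its rank is $r=2^{k-1}$, and every character of $H$ occurs in $\ell^2(G_m)$ with multiplicity $r$.

For $f\in F$, the operator $\pi_x(f)$ anticommutes with $R_{\tau_k}$.
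So it maps the range of $P$ into its orthogonal complement, and $\norm{(1-P)\pi_x(f)P}=|f(x)|$.
The maximum of these numbers over $F$ is at least $\delta=(N_k+1)^{-1/2}$, for every $x$.

Now fix the first $k-1$ coordinates of $x$, and consider
\[ \Phi(x)=\big((1-P)\pi_x(a_i)P\big)_{i=1}^k. \]
By (\ref{eq: covariance}) we have $\Phi(hx)=R_h\Phi(x)$ for $h\in H$.
As a real representation of $H$, the target of $\Phi$ consists of $q=2kr^2$ copies of each nontrivial character.
So $\Phi$ is a section of a sum of real line bundles over $\prod_{n=k}^m\mathbb{RP}^{N_n}$.
The product of their first Stiefel--Whitney classes is $\prod_\chi\chi^q$, where $\chi$ runs over the nonzero linear forms in $t_k,\dots,t_m$ over $\mathbb{F}_2$.

Exactly $2^{n-k}$ of these forms have $t_n$ as their variable of largest index.
So in the lexicographic order with $t_m>\dots>t_k$, the leading monomial of the product is $\prod_nt_n^{q2^{n-k}}$.
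For $n\geq k$,
\[ q2^{n-k}=k2^{n+k-1}\leq N_n. \]
Hence the product is nonzero in cohomology, and $\Phi$ has a zero by Lemma \ref{lemma: zero of section}.
Lemma \ref{lemma: obstruction} now proves Theorem \ref{thm: examples} (1).

\subsection{A simple algebra}

We construct compact manifolds $X_m$ and Hermitian vector bundles $E_m$ over them of rank $r_m$.
Let $A_m$ be the algebra of continuous endomorphisms of $E_m$.
Start with a point $X_0$ and $E_0=\mathbb{C}$.

Given $X_{m-1}$ and $E_{m-1}$, choose a nonempty finite set $Y_m\subset X_{m-1}$ whose projection to $X_n$ is $(1/m)$-dense for every $n<m$, with respect to fixed metrics.
Put
\[
r_m=(1+\#Y_m)\,r_{m-1},\qquad N_m=2mr_m^2,\qquad X_m=X_{m-1}\times\mathbb{RP}^{N_m}.
\]
Omitting pull-backs from the notation, define
\[
E_m=E_{m-1}\oplus\bigoplus_{y\in Y_m}(E_{m-1})_y\otimes_{\mathbb{R}}\xi_m,
\]
and embed $A_{m-1}$ unitally into $A_m$ by
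\[ a\longmapsto a\oplus\bigoplus_{y\in Y_m}a(y)\otimes1. \]
The inductive limit $A$ is a separable unital AH algebra.

To see that $A$ is simple, take a nonzero closed ideal.
It contains a nonzero element $a$ of some $A_n$.
For large $m$, the image of $a$ in $A_{m-1}$ is nonzero at some point of $Y_m$.
Then its image in $A_m$ vanishes nowhere, and so generates $A_m$ as an ideal.

Fix $k$.
By compactness there is a finite set $F\subset A_k$ of sections of $\Hom(E_{k-1},E_k\ominus E_{k-1})$ with no common zero.
Set
\[ \delta=\min_{x\in X_k}\max_{f\in F}\norm{f(x)}>0. \]
Let $m\geq k$ and let $a_1,\dots,a_k\in A_m$ be self-adjoint.
For $x\in X_m$, let $\pi_x$ be evaluation at $x$, and let $P_x$ be the projection of $(E_m)_x$ onto $(E_{k-1})_x$.
The image of $f\in F$ in $A_m$ acts as $f$ on the summand $E_k$.
Therefore, for every $x$,
\[ \max_{f\in F}\norm{(1-P_x)\pi_x(f)P_x}\geq\delta. \]

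Fix the first $k-1$ coordinates of $x$, so that $E_{k-1}$ becomes trivial.
Then
\[ x\longmapsto\big((1-P_x)\pi_x(a_i)P_x\big)_{i=1}^k \]
is a section of $k$ copies of $\Hom(E_{k-1},E_m\ominus E_{k-1})$ over $\prod_{n=k}^m\mathbb{RP}^{N_n}$.
As a real bundle, this is the sum over $k\leq n\leq m$ of
\[ d_n=2k\,r_{k-1}(r_n-r_{n-1}) \]
copies of $\xi_n$.
Since $d_n\leq2nr_n^2=N_n$, the class $\prod_nt_n^{d_n}$ is nonzero.
The section has a zero by Lemma \ref{lemma: zero of section}, and Lemma \ref{lemma: obstruction} proves Theorem \ref{thm: examples} (2). \qed

\medskip

Each $E_m$ is a sum of line bundles, so this algebra too is built from diagonal matrices.
But the line bundles are not isomorphic, and the permutation matrices are missing.
By Corollary \ref{cor: simple}, it has no infinite dimensional unital commutative subalgebra whose normalizing unitaries generate it.

\end{document}
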